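# Period maps of primitive forms and the discriminant conjecture

Claude

*Autonomous unpublished manuscript*

**(Period integrals of all crystallographic types)**

K. Saito inverted the period maps of the primitive forms of types $A_2,B_2,G_2$ by Eisenstein series and found an eta-product which is a root of the discriminant. He expected the same to hold for every Weyl group. We decide this for all irreducible Weyl groups of rank at least two. The Jacobi inversion problem is solvable in exactly three further types, $A_3$, $B_3=C_3$ and $D_4$. The discriminant conjecture is true in exactly two of these, $A_3$ and $D_4$. In all remaining types every non-empty fibre of the period map is infinite, and the period domain carries no non-constant automorphic form. See §10 for the background and for related work.

**Contents.** 1. Introduction. 2. Families of curves of crystallographic type. 3. Vanishing cycles and monodromy representation. 4. Periods for primitive forms. 5. Eisenstein series of type $A_3,B_3$ and $D_4$. 6. Ring of automorphic forms and discriminant. 7. Period maps of genus at least two. 8. Periods of all holomorphic forms. 9. Discriminant conjecture. 10. Concluding remarks.

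## 1. Introduction

Let $W$ be an irreducible Weyl group of rank $\ell\ge2$, acting on its complex reflection representation $V$. The quotient $S=V/W$ parametrizes a family of plane curves with a primitive form $\zeta$. Let $\Delta$ be the reduced equation of the discriminant $D\subset S$. The integrals of $\zeta$ define a period map $P$ on the monodromy covering $\widetilde S$ of $S\setminus D$. There are three questions.

- **(I)** Can $P$ be inverted by Eisenstein series? This is the *Jacobi inversion problem*.
- **(II)** Is $\mathbb C[S]$ the ring of automorphic forms on the period domain?
- **(III)** Is a root $\Delta^{1/2k}$ an automorphic form with character, and is it an infinite product? This is the *discriminant conjecture* [S04, Conjecture 6].

Saito [S19] answered all three affirmatively in rank two. At the end of [S19, §11] he expects affirmative answers for all $W$.

In §§2–4 we set up the families, show that the monodromy group $\Gamma$ is arithmetic, and show that $P$ is locally biholomorphic. The answers depend on the *genus* $g$, which is half the rank of the intersection form on the vanishing cycles.

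The types of genus one and rank at least three are $A_3,B_3,D_4$. We treat them in §§5–6 by extending the method of [S19]. Integrals over arcs between points at infinity now become independent periods.

In §7 we treat $g\ge2$, using an idea of Kapovich [K]: the stabilizer of a period point is non-compact, so $\Gamma$ acts ergodically on each level set of the area. In §8 we show what survives if one also integrates the other holomorphic forms. We return to the conjecture in §9.

Write $\doteq$ for equality up to a non-zero constant factor. The results are as follows.

**Main Theorem.**

1. *In types $A_3,B_3,D_4$, the map $P$ is biholomorphic onto an explicit domain, and its inverse is given by Eisenstein series. These generate $\mathbb C[S]$, which is the full ring of automorphic forms.*
2. *In types $A_3,D_4$ we have $\Delta\doteq(\eta(\tau)^2/\omega_0)^{12}$, and (III) holds. In type $B_3$, $\Delta$ is an explicit infinite product, but no root $\Delta^{1/n}$ with $n\ge2$ is single-valued on the period domain.*
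3. *In every type other than $A_2,B_2,G_2,A_3,B_3,D_4$, all three answers are negative. Every non-empty fibre of $P$ is infinite. Almost every fibre projects to a dense subset of a real hypersurface of $S\setminus D$. Every automorphic form on the period domain is constant.*

The smallest counterexample to (I) and (II) is the family $y^2=x^5+t_2x^3+t_3x^2+t_4x+t_5$ of type $A_4$.

## 2. Families of curves of crystallographic type

For a simply-laced type, take $f$ from Table 1. It is weighted homogeneous of degree $h$, the Coxeter number. For $D_4$ we use the linearly equivalent polynomial $f=xy(x+y)$.

| type | $f$ | $h$ | $d_x=\deg x$ | $d_y=\deg y$ | $g$ |
|---|---|---|---|---|---|
| $A_\ell$ | $y^2-x^{\ell+1}$ | $\ell+1$ | $1$ | $h/2$ | $\lfloor \ell/2\rfloor$ |
| $D_\ell$ | $xy^2-x^{\ell-1}$ | $2\ell-2$ | $2$ | $\ell-2$ | $\lfloor(\ell-1)/2\rfloor$ |
| $E_6$ | $y^3-x^4$ | $12$ | $3$ | $4$ | $3$ |
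| $E_7$ | $y^3-x^3y$ | $18$ | $4$ | $6$ | $3$ |
| $E_8$ | $y^3-x^5$ | $30$ | $6$ | $10$ | $4$ |

*Table 1: Degrees and genera.*

Choose monomials $\phi_1,\dots,\phi_\ell$ forming a basis of $\mathbb C[x,y]/(f_x,f_y)$. For $D_\ell$ with $\ell\ge5$ take $1,x,\dots,x^{\ell-2},y$. Put
$$F=f+\sum_j t_j\phi_j,\qquad d_j=\deg t_j=h-\deg\phi_j\ge2 .$$
Since $f_x,f_y$ is a regular sequence, the $\phi_j$ form a basis of $\mathbb C[x,y]/(F_x,F_y)$ for every $t$.

The space of parameters $t$ is $S=V/W$. The curve $C_t=\{F=0\}$ is singular exactly over $D$, and $\Delta$ pulls back to the product $\prod_{\alpha>0}\alpha^2$ over the positive roots [Sl]. In particular $\Delta$ is irreducible of degree $\ell h$. The primitive form is
$$\zeta=\frac{dx}{F_y}=-\frac{dy}{F_x}.$$
It has no zero on a smooth $C_t$. Its degree is $-m$, where $m=h-d_x-d_y=h/2-1>0$.

We compactify $C_t$ to $\overline C_t$ by adding one smooth point $\infty_i$ for each branch of $f=0$. Write $\infty=\{\infty_1,\dots,\infty_N\}$.

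**Fact 1.** *Let $(x_0,y_0)\ne(0,0)$ lie on the $i$-th branch. Near $\infty_i$ there is a parameter $\varpi$, a positive rational power of a local coordinate, such that*
$$x=\varpi^{-d_x}(x_0+\cdots),\qquad y=\varpi^{-d_y}(y_0+\cdots),\qquad \int_{\infty_i}\zeta=c_0\varpi^{m}. \tag{2.1}$$
*Here $c_0\neq0$ is independent of $t$, and the dots are convergent power series in the $t_j\varpi^{d_j}$ without constant term. In particular $\zeta$ is holomorphic on $\overline C_t$ for $t\notin D$.*

*Proof.* By symmetry assume $x_0\ne0$. Euler's identity gives $f_y(x_0,y_0)\neq0$. Put $x=\varpi^{-d_x}x_0$ and $y=\varpi^{-d_y}Y$, and solve $F=0$ for $Y$ by the implicit function theorem. Then $\zeta=\varpi^m(mc_0+\cdots)\,d\varpi/\varpi$ with $c_0\neq0$. Integrate, and replace $\varpi$ by a suitable $\varpi(1+\cdots)$. ∎

The other types arise by folding. For $B_2$ and $G_2$ we use the families of [S19].

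**Type $B_\ell=C_\ell$ ($\ell\ge3$).** We take $y^2=xQ(x)$ with $Q$ monic of degree $\ell$, and $\zeta=dx/2y$. Here $\Delta=Q(0)\operatorname{disc}Q$. After a translation of $x$, this is the family $A_\ell$ with a chosen root of the polynomial. So $S\setminus D$ is a connected finite covering of the corresponding space for $A_\ell$, and $g=\lfloor\ell/2\rfloor$.

Both foldings lead to this family. Folding $A_{2\ell-1}$ gives $y^2=Q(x^2)$, which maps to our curve by $(x^2,xy)$. Folding $D_{\ell+1}$ gives $xy^2=Q(x)$, which maps to it by $(x,xy)$. The primitive forms correspond up to constants, so the period maps differ by linear isomorphisms.

**Type $F_4$.** We take the subfamily of $E_6$ invariant under $\sigma(x,y)=(-x,y)$. Since $\sigma^*\zeta=-\zeta$, we use the anti-invariant cycles. Here $g=2$.

## 3. Vanishing cycles and monodromy representation

Fix a base point $t\in S\setminus D$ and put
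$$L=H_1(C_t,\mathbb Z)\simeq H^1(\overline C_t,\infty;\mathbb Z),$$
taking the anti-invariant part for $F_4$. This lattice has rank $\ell$. Its skew intersection form $\langle\ ,\ \rangle$ has rank $2g$. Let $\Gamma\subset GL(L)$ be the monodromy group, and let $\widetilde S\to S\setminus D$ be the associated connected covering with group $\Gamma$. For $e\in L$ put $T_e(v)=v+\langle v,e\rangle e$.

We recall the following from [Br], [AGV] and [Sl].

**Fact 2.** *The group $\pi_1(S\setminus D)$ is the Artin group of $W$. Its standard generators are simple loops around $D$.*

*In a simply-laced type, $L$ has a basis of vanishing cycles $e_1,\dots,e_\ell$, with $\langle e_i,e_j\rangle=\pm1$ for adjacent vertices of the Dynkin diagram and $0$ otherwise. The generators act by $T_{e_i}^{\pm1}$.*

*In type $F_4$, the basis consists of the sums of vanishing cycles of $E_6$ over the orbits of the diagram involution. The generators act by the corresponding products of transvections.*

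In a simply-laced type, a generic point of $D$ gives a curve with one node. Its vanishing cycle has intersection number $\pm1$ with another cycle, so the nodal curve is irreducible.

Let $G$ be the group of isometries of $L_{\mathbb R}$ fixing the radical pointwise. A complement $L_0$ of the radical gives
$$G\simeq Sp(L_0)\ltimes\operatorname{Hom}(L_0,\operatorname{rad}L_{\mathbb R}).$$
The subgroup $G(\mathbb Z)$ preserving $L$ is a lattice in $G$.

**Lemma 3.1.** *For $\ell\ge3$, the group $\Gamma$ has finite index in $G(\mathbb Z)$.*

*Proof.* We use Janssen's theorem [J, Theorem 2.5]. Suppose that a subset $B\subset L$ generates $L$, is a single orbit of $\Gamma_B=\langle T_e:e\in B\rangle$, and contains two elements of intersection number $1$. Then $\Gamma_B$ contains every isometry acting trivially on
$$M=\operatorname{Hom}(L,\mathbb Z)/\{\langle 2v,\cdot\rangle:v\in L\}.$$
The group $G(\mathbb Z)$ acts trivially on $M$ modulo torsion, so it acts on $M$ through a finite group. Thus $\Gamma_B$ has finite index in $G(\mathbb Z)$.

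If $\langle e,e'\rangle=\pm1$, then $e$ and $e'$ lie in one orbit of $\langle T_e,T_{e'}\rangle\simeq SL_2(\mathbb Z)$. So it suffices to find a basis of $L$ whose transvections lie in $\Gamma$ and which is connected by intersection numbers $\pm1$. Its orbit under these transvections serves as $B$.

In the simply-laced types, take the basis of Fact 2. In type $B_\ell$, the group has finite index in that of $A_\ell$.

In type $F_4$, number the basis so that
$$\langle e_1,e_2\rangle=\pm1,\qquad \langle e_2,e_3\rangle=\pm2,\qquad \langle e_3,e_4\rangle=\pm2.$$
Then $\Gamma$ contains $T_{e_1}$, $T_{e_2}$ and the maps $T_i(v)=v+\frac12\langle v,e_i\rangle e_i$ for $i=3,4$. The vectors
$$e_1,\qquad e_2,\qquad T_3e_2=e_2\pm e_3,\qquad T_4T_3e_2=e_2\pm e_3\pm e_4$$
form a basis, and their transvections lie in $\Gamma$. The last three have intersection number $\pm1$ with $e_1$. ∎

## 4. Periods for primitive forms

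The *period map* is the $\Gamma$-equivariant holomorphic map
$$P:\widetilde S\to L_{\mathbb C},\qquad \tilde t\mapsto[\zeta]\in H^1(\overline C_t,\infty;\mathbb C).$$
It records the integrals of $\zeta$ over closed cycles and over arcs joining points at infinity. In rank two it is the map of [S19]. When $\ell>2g$, the arcs are needed to obtain $\ell$ independent periods. Our negative results hold a fortiori for closed cycles alone.

Define a $G$-invariant Hermitian form by $A(\omega)=\langle\operatorname{Re}\omega,\operatorname{Im}\omega\rangle$. It has $g$ positive and $g$ negative eigenvalues. Its value at $P(\tilde t)$ is the *area* $\frac i2\int\zeta\wedge\bar\zeta$, which we also write $A(t)$. Hence $P$ takes values in
$$\mathcal H=\{\omega\in L_{\mathbb C}:A(\omega)>0\}.$$

**Lemma 4.1.** *The map $P$ is locally biholomorphic.*

*Proof.* Source and target have dimension $\ell$, so we must show that $dP$ is injective. It suffices to treat the simply-laced types, since the others are coverings or subfamilies. Let $\delta=\sum v_j\partial/\partial t_j$ annihilate all periods at a point $t$. Put $\phi=\delta F=\sum v_j\phi_j$.

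The many-valued function $z=\int_{\infty_1}\zeta$ is a local coordinate on the affine curves. Let $\delta x,\delta y$ be the derivatives of $x,y$ along $\delta$ at fixed $z$. Two branches of $z$ differ by a period, so $\delta x,\delta y$ are single-valued holomorphic functions on $C_t$.

Near $\infty_i$, $z$ is a period plus $c_0\varpi^m$. So we may differentiate at fixed $\varpi$, and (2.1) gives
$$\delta x=O(\varpi^{2-d_x}),\qquad \delta y=O(\varpi^{2-d_y}).$$
Thus both are regular functions on $C_t$.

Represent a non-zero regular function on $C_t$ by a polynomial of least weighted degree $d$. Its top part is not divisible by the reduced polynomial $f$. Hence the function grows exactly like $\varpi^{-d}$ at some $\infty_i$. It follows that $\delta x,\delta y$ are represented by polynomials of degrees less than $d_x,d_y$ respectively.

Differentiating $F=0$ shows that $\phi+F_x\,\delta x+F_y\,\delta y$ vanishes on $C_t$. This polynomial has degree less than $h$, so it is zero. Hence $\phi\in(F_x,F_y)$, and all $v_j$ vanish. ∎

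## 5. Eisenstein series of type $A_3$, $B_3$ and $D_4$

In these types $\overline C_t$ has genus one, and $N=2,2,3$ respectively. We write the families as
$$\begin{aligned}
A_3&:\quad y^2=x^4+t_2x^2+t_3x+t_4,\\
B_3&:\quad y^2=x(x^3+ax^2+bx+c),\\
D_4&:\quad xy(x+y)+axy+bx+cy+d=0 .
\end{aligned}$$
For $A_3$ and $B_3$, let $\infty_1$ be the point where $y\sim-x^2$. For $D_4$, let $\infty_1,\infty_2,\infty_3$ correspond to the branches $x+y=0$, $y=0$, $x=0$.

The coordinates on $L_{\mathbb C}$ are the periods $\omega_0,\omega_1$ of a symplectic basis and the integrals $z_i$ over arcs from $\infty_1$ to $\infty_i$. Put $z_1=0$, $\tau=\omega_1/\omega_0$ and $\Omega=\mathbb Z\omega_0+\mathbb Z\omega_1$. The *period domain* is the connected open set
$$\mathcal D=\{\operatorname{Im}\tau>0,\quad z_i-z_j\notin\Omega\ \text{ for } i\neq j\}.$$
The group $\Gamma'=SL_2(\mathbb Z)\ltimes(\mathbb Z^2)^{N-1}$ changes the basis of $\Omega$ and translates $z_2,\dots,z_N$ by $\Omega$. It acts freely and properly discontinuously on $\mathcal D$. The monodromy fixes each $\infty_i$, so $\Gamma\subset\Gamma'$.

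In type $B_3$ we choose the arc to pass through $(0,0)$ and to be symmetric under $y\mapsto-y$. Then $(0,0)$ lies at $z=z_2/2$.

Let $\wp$ and $Z$ be the Weierstrass $\wp$-function and zeta function of $\Omega$. For $k\ge3$ put $G_k(w)=\sum_{\omega\in\Omega}(w+\omega)^{-k}$, omitting the singular term when $w=0$. For $w\notin\Omega$,
$$Z(z-w)=-Z(w)-\wp(w)z-\sum_{k\ge3}G_k(w)z^{k-1},\qquad \wp'(w)=-2G_3(w).$$

**Theorem 5.1.** *In types $A_3,B_3,D_4$, the period map is a biholomorphism $\widetilde S\simeq\mathcal D$. The parameters and the curve are recovered as follows, where a dot means $d/dz$.*

***$A_3$ type*** *($w=z_2$):*
$$t_2=-\tfrac32\wp(w),\qquad t_3=\tfrac12\wp'(w),\qquad t_4=\tfrac{15}{4}G_4(0)-\tfrac3{16}\wp(w)^2,$$
$$x=\tfrac12\big(Z(z)-Z(z-w)-Z(w)\big),\qquad y=\tfrac12\dot x .$$

***$B_3$ type*** *($u=z_2/2$):*
$$a=4Z(u)-2Z(2u),\qquad b=3\wp(u),\qquad c=-\tfrac12\wp'(u),$$
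$$x=\frac{c}{\wp(z-u)-\wp(u)},\qquad y=\tfrac12\dot x .$$

***$D_4$ type*** *($u=z_2,\ v=z_3$):*
$$a=2\big(Z(u-v)-Z(u)+Z(v)\big),\qquad b=\wp(u)-\wp(u-v),$$
$$c=\wp(v)-\wp(u-v),\qquad d=\tfrac12\big(ac+\wp'(v)+\wp'(u-v)\big),$$
$$x=Z(z)-Z(z-u)-Z(v)+Z(v-u),\qquad y=Z(z-v)-Z(z)+Z(u)-Z(u-v).$$

*We have $\Gamma=\Gamma'$ for $A_3$ and $D_4$. For $B_3$, $\Gamma$ is the subgroup of index $4$ which translates $z_2$ by $2\Omega$.*

*Proof.* We treat $A_3$ and $D_4$ in Steps 1–3, and $B_3$ in Step 4.

**Step 1.** Take any point of $\mathcal D$, and define $t,x,y$ by the formulas. We claim that $t\notin D$, and that $(x,y)$ identifies $(\mathbb C/\Omega,dz,z_i)$ with $(\overline C_t,\zeta,\infty_i)$.

For $A_3$, put $X=2x$, $\wp=\wp(w)$, $\wp'=\wp'(w)$ and $G_4=G_4(0)$. Then
$$X=z^{-1}+\wp z-\tfrac12\wp'z^2+(\wp^2-6G_4)z^3+\cdots .$$
Substitution shows that
$$\dot X^2-X^4+6\wp X^2-4\wp'X-60G_4+3\wp^2$$
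vanishes at $z=0$. Since $X(w-z)=X(z)$, it also vanishes at $z=w$. It is therefore an elliptic function without poles, and it is zero. This is the equation $F=0$. The function $x$ has degree two and four distinct critical values, so the quartic has simple roots. Finally $\zeta=dx/2y=dz$.

For $D_4$, the function $x$ has residues $1,-1$ at $0,u$ and vanishes at $v$. The function $y$ has residues $-1,1$ at $0,v$ and vanishes at $u$. The formulas give
$$(x+y)(0)=-a,\qquad (xy)(u)=-b,\qquad (xy)(v)=-c.$$
So $F(x,y)$ is regular at $u$ and $v$ and has at most a simple pole at $0$. Hence it is constant. With $s=z-v$ we have
$$x=-cs-\tfrac12\big(\wp'(v)+\wp'(u-v)\big)s^2+\cdots,\qquad y=s^{-1}-\tfrac a2+\cdots .$$
The constant is therefore $d-\frac12(ac+\wp'(v)+\wp'(u-v))=0$. The functions $1,x,y$ span a complete linear system of degree three, so they embed $\mathbb C/\Omega$ as the cubic $F=0$, which is thus smooth. Comparing leading terms at $u$ gives $\zeta=dz$.

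We have obtained a holomorphic map $E:\mathcal D\to S\setminus D$.

**Step 2.** Conversely, let $\tilde t\in\widetilde S$. The integral $z=\int_{\infty_1}\zeta$ identifies $\overline C_t$ with $\mathbb C/\Omega$, so $P(\tilde t)\in\mathcal D$. The coordinates satisfy Hamilton's equations $\dot x=F_y$, $\dot y=-F_x$. These show that $x$, and for $D_4$ also $y$, has simple poles with the same residues as in Step 1.

For $A_3$, the constant term of $x$ at $0$ vanishes because the quartic has no $x^3$ term. For $D_4$, $x$ vanishes at $\infty_3$ and $y$ vanishes at $\infty_2$. Hence $x,y$ are the functions of Step 1. They determine the equation of the curve, so $E(P(\tilde t))=t$.

**Step 3.** The map $E$ is $\Gamma'$-invariant, and it is surjective by Step 2. By Step 1, its value determines $\Omega$ and the $z_i$ modulo $\Omega$. So $E$ induces a holomorphic bijection $\Gamma'\backslash\mathcal D\to S\setminus D$, and $E$ is a covering with group $\Gamma'$.

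Now $P$ is a map between connected coverings of $S\setminus D$, so it is surjective. If $P(\tilde t)=P(\tilde t')$, then $\tilde t'=\gamma\tilde t$ for some $\gamma\in\Gamma$ fixing a point of $\mathcal D$. Hence $\gamma=1$. Thus $P$ is bijective and $\Gamma=\Gamma'$.

**Step 4.** The roots of the quartic of type $A_3$ are the values of $x$ at the four points $z\in z_2/2+\frac12\Omega$ of $\mathbb C/\Omega$. Choosing the root at $u=z_2/2$ cuts $\Gamma'$ down to the stated subgroup and leaves $\widetilde S$ unchanged.

The coordinate $x$ of type $B_3$ has a double zero at $u$ and simple poles at $0,2u$, with residue $\frac12$ at $0$. So $x=c/\xi$, with $\xi=\wp(z-u)-\wp(u)$ and $c=-\frac12\wp'(u)$. From
$$\dot\xi^2=\wp'(u)^2+2\wp''(u)\xi+12\wp(u)\xi^2+4\xi^3$$
we get
$$y^2=x^4-\frac{\wp''(u)}{\wp'(u)}x^3+3\wp(u)x^2+cx .$$
The duplication formula $Z(2u)=2Z(u)+\wp''(u)/2\wp'(u)$ gives the stated value of $a$. ∎

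Following [S19], we call the Laurent coefficients of these functions $x,y$ at $z=0$ the *Eisenstein series of type $W$*. They are holomorphic functions on $\mathcal D$.

## 6. Ring of automorphic forms and discriminant

We keep the types $A_3,B_3,D_4$ and identify $\widetilde S$ with $\mathcal D$.

**Definition.** An *automorphic form of weight $k\in\mathbb Z$* is a $\Gamma$-invariant holomorphic function $\varphi$ on $\mathcal D$, homogeneous of degree $-k$, which is finite at the cusps. This last condition means that, for every $\gamma\in\Gamma'$, the function $\varphi\circ\gamma$ stays bounded when $\omega_0=1$, $\operatorname{Im}\tau\to\infty$, and $(z_i)$ stays in a compact set of configurations that are distinct modulo $\mathbb Z$. Let $M_*(W)$ be the graded ring of these forms.

No growth condition is imposed along the hyperplanes $z_i-z_j\in\Omega$.

**Theorem 6.1.** $\ \mathbb C[\text{Eisenstein series of type }W]=\mathbb C[S]=M_*(W)$.

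*Proof.* **Step 1.** By Fact 1, the Laurent coefficients are polynomials in the parameters.

Conversely, in types $A_3,B_3$, the functions $1,x,x^2,x^3$ have poles of distinct orders with constant leading coefficients. Comparing coefficients in the equation of the curve expresses the parameters successively as polynomials in the Laurent coefficients. In type $D_4$, use $a=-(x+y)(0)$, and take constant terms in
$$c=\dot x-x^2-2xy-ax,\qquad b=-\dot y-y^2-2xy-ay,\qquad F=0 .$$
This proves the first equality.

**Step 2.** Consider $A_3$ and $D_4$. The parameters are finite at the cusps, because $\wp,\wp',Z,G_4$ converge locally uniformly as $\operatorname{Im}\tau\to\infty$. So $\mathbb C[S]\subset M_*(W)$.

Conversely, an automorphic form $\varphi$ descends to $S\setminus D$. Let $t_0$ be a generic point of $D$. Near $t_0$, let $\omega_0$ be the period of the vanishing cycle, and choose the arcs away from the node. This is possible because the nodal curve is irreducible.

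Then $\omega_0$ and the $z_i$ are holomorphic at $t_0$, and $\operatorname{Im}\tau\to\infty$ as $t\to t_0$. The smooth part of $\overline C_{t_0}$ is $\mathbb C/\mathbb Z\omega_0$, with $\omega_0\ne0$, and the $z_i$ are distinct points of it. By homogeneity, $\varphi$ is bounded near $t_0$. The extension theorems of Riemann and Hartogs extend $\varphi$ to $S$. Being homogeneous, it is a polynomial.

**Step 3.** Consider $B_3$. The roots of a monic quartic with bounded coefficients are bounded. So $a,b,c$ are finite at the cusps by Step 2.

Conversely, let $\varphi$ be an automorphic form of type $B_3$. The elementary symmetric functions of its four $\Gamma'$-translates are automorphic forms of type $A_3$, hence polynomials. So $\varphi$ is locally bounded on $S$, and it is a polynomial as before. ∎

Put $q=e^{2\pi i\tau}$, $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$, and
$$\Theta(\xi)=(1-\xi)\prod_{n\ge1}(1-q^n\xi)(1-q^n\xi^{-1}).$$

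**Theorem 6.2.** *In types $A_3$ and $D_4$,*
$$\Delta\doteq\omega_0^{-12}\,q\prod_{n\ge1}(1-q^n)^{24}. \tag{6.1}$$
*In type $B_3$, with $\xi=e^{2\pi iu/\omega_0}$,*
$$\Delta\doteq\frac{\eta(\tau)^{24}}{\omega_0^{12}\,\wp'(u)}\doteq\omega_0^{-9}\,\frac{\Theta(\xi)^4}{\xi\,\Theta(\xi^2)}\;q\prod_{n\ge1}(1-q^n)^{18}. \tag{6.2}$$

*Proof.* The right side of (6.1) is an automorphic form of weight $12$ without zeros on $\mathcal D$. By Theorem 6.1 it is a polynomial vanishing only on $D$. So it is a constant times a power of the irreducible polynomial $\Delta$. The weight of $\Delta$ is $\ell h/m$, which equals $12$ in both types. This proves (6.1).

In type $B_3$, the discriminant of the quartic $xQ(x)$ is $c^2\operatorname{disc}Q=c\,\Delta$. So (6.1) and $c=-\frac12\wp'(u)$ give the first formula in (6.2). The second follows from $\wp'(u)=-\sigma(2u)/\sigma(u)^4$ and the product expansion of the Weierstrass function $\sigma$ [WW]. ∎

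## 7. Period maps of genus at least two

In this section $g\ge2$. By §2, this covers all types except $A_2,B_2,G_2,A_3,B_3,D_4$.

**Theorem 7.1.** *Assume $g\ge2$.*

1. *Every non-empty fibre of $P$ is infinite.*
2. *For almost every $\tilde t\in\widetilde S$, the fibre through $\tilde t$ projects to a dense subset of $\{t'\in S\setminus D:A(t')=A(t)\}$.*
3. *If $\varphi$ is a non-constant holomorphic function on $S\setminus D$, then $|\varphi|$ takes infinitely many values on each fibre as in 2.*
4. *Let $U\subset\mathcal H$ be connected, open and $\Gamma$-invariant. Let $\varphi$ be a meromorphic function on $U$, possibly many-valued, such that $|\varphi|$ is single-valued and $\Gamma$-invariant. Then $\varphi$ is constant.*

Statement 4 covers automorphic forms of every weight and every unitary character, with no condition at the cusps. It applies to $U=P(\widetilde S)$, so it does not depend on which connected domain containing this image is chosen as the period domain.

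*Proof.* For $\rho>0$ put $X_\rho=\{\omega:A(\omega)=\rho\}$. For $\omega\in X_\rho$, the vectors $\operatorname{Re}\omega,\operatorname{Im}\omega$ span a non-degenerate plane. Its orthogonal complement contains the radical and carries a form of rank $2g-2$. Hence $G$ acts transitively on $X_\rho$.

Since $g\ge2$, this complement contains a vector $v$ outside the radical. The transformations
$$u_s(e)=e+s\langle e,v\rangle v\qquad(s\in\mathbb R)$$
form an unbounded unipotent subgroup of the stabilizer $G_\omega$. By Lemma 3.1, $\Gamma$ is a lattice in $G$.

**Step 1: infinite fibres.** Let $\omega=P(\tilde t)$. Ratner's theorem [R] says that every forward orbit of a unipotent flow on $\Gamma\backslash G$ is equidistributed with respect to a probability measure whose support is the closure of the full orbit. In particular the orbit returns arbitrarily close to its starting point at arbitrarily large times.

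So there are $s_n\to\infty$ and $\gamma_n\in\Gamma$ with $\gamma_nu_{s_n}\to1$. The $\gamma_n$ leave every finite set, and
$$\gamma_n\omega=\gamma_nu_{s_n}\omega\to\omega .$$
By Lemma 4.1 there are $\tilde t_n\to\tilde t$ with $P(\tilde t_n)=\gamma_n\omega$. The points $\gamma_n^{-1}\tilde t_n$ lie in $P^{-1}(\omega)$. Infinitely many of them are distinct, because $\Gamma$ acts properly discontinuously on $\widetilde S$. This proves 1.

**Step 2: ergodicity.** We use three standard results [Z, Chapter 2].

- (Moore's duality.) For a closed subgroup $H\subset G$, $\Gamma$ is ergodic on $G/H$ if and only if $H$ is ergodic on $\Gamma\backslash G$.
- (Howe–Moore.) In a unitary representation of $Sp_{2g}(\mathbb R)$, a vector fixed by an unbounded subgroup is fixed by the whole group.
- (Mautner.) In a unitary representation, a vector fixed by $b$ is fixed by every $n$ such that $b^jnb^{-j}\to1$ as $j\to+\infty$.

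Choose the complement $L_0$ of the radical to contain $v$, so that $u_s\in Sp(L_0)$. Let $\psi\in L^2(\Gamma\backslash G)$ be fixed by $G_\omega$. By Howe–Moore it is fixed by $Sp(L_0)$.

Take a real diagonalizable $b\in Sp(L_0)$ with no eigenvalue of modulus one. The group $\operatorname{Hom}(L_0,\operatorname{rad}L_{\mathbb R})$ is generated by the elements contracted by $b$ or by $b^{-1}$. By Mautner's lemma it fixes $\psi$. So $\psi$ is $G$-invariant, hence constant.

Thus $\Gamma$ is ergodic on $X_\rho=G/G_\omega$. Consequently almost every orbit in $X_\rho$ is dense in $X_\rho$.

**Step 3: dense fibres.** By Step 2, Fubini's theorem and Lemma 4.1, for almost every $\tilde t$ the orbit of $\omega=P(\tilde t)$ is dense in $X_\rho$, where $\rho=A(t)$.

Let $O$ be a non-empty open subset of the level set $\{A=\rho\}\subset S\setminus D$, and let $\widetilde O$ be its inverse image in $\widetilde S$. Then $P(\widetilde O)$ is open in $X_\rho$, non-empty and $\Gamma$-invariant. So it contains $\omega$. This proves 2.

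**Step 4: functions on a level set.** We claim that a germ $\varphi$ of a holomorphic function at a point of $X_\rho$ is constant if $|\varphi|$ is constant on $X_\rho$.

Suppose not. A real hypersurface is not contained in a proper analytic subset, so there is a nearby point $\omega\in X_\rho$ where $\varphi\neq0$ and $d\varphi\ne0$. Near $\omega$, the hypersurface $X_\rho$ coincides with $\{|\varphi|=|\varphi(\omega)|\}$. So it contains a smooth complex hypersurface through $\omega$, and its Levi form vanishes at $\omega$.

But this Levi form is the restriction of $A$ to the Hermitian orthogonal complement of $\omega$, which has $g$ negative eigenvalues. This contradiction proves the claim.

**Step 5: conclusion.** If $|\varphi|$ takes finitely many values on a fibre as in 2, then by continuity it is locally constant on a level set of $A$. Step 4, applied in period coordinates, makes $\varphi$ constant. This proves 3.

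For 4, remove the poles of $\varphi$ from $U$, and choose $\rho$ with $U\cap X_\rho\neq\emptyset$. A dense orbit in $X_\rho$ meets $U$, hence lies in $U$. So $|\varphi|$ is constant on $U\cap X_\rho$, and Step 4 applies. ∎

By statement 3, no non-constant polynomial on $S$ is a function of the periods, even a finitely many-valued one. In particular no choice of Eisenstein series can invert $P$.

## 8. Periods of all holomorphic forms

Injectivity and formula (6.1) do extend to higher genus if we enlarge the set of periods. We treat the simply-laced types; the other families are coverings or subfamilies of these.

There are exactly $g$ monomials $\phi_j$ of degree less than $m$. Denote the corresponding forms $\phi_j\zeta$ by $\zeta_1=\zeta,\zeta_2,\dots,\zeta_g$. They are regular at infinity by Fact 1, and they are linearly independent on every fibre because $\deg\phi_j<h$. So they are a basis of the holomorphic forms on $\overline C_t$, and of the dualizing forms on a generic nodal fibre. Their classes define a map $\widehat P:\widetilde S\to L_{\mathbb C}^{\,g}$.

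Choose a symplectic basis $a_i,b_i$ of $H_1(\overline C_t,\mathbb Z)$. Let $\Pi=(\int_{a_i}\zeta_j)$, and let $\tau$ be the Riemann matrix. Then $\det\Pi$ has degree $-\nu/2$, where
$$\nu=2\sum_{\deg\phi_j<m}(m-\deg\phi_j).$$
A theta characteristic is a quadratic form $\kappa$ on $H_1(\overline C_t,\mathbb F_2)$ refining the intersection form. Write $\theta_\kappa(\tau)$ for the theta constant with characteristic $\frac12(\kappa(a_i);\kappa(b_i))$.

Sending $e_i$ to the $i$-th simple root identifies $L/2L$ with the root lattice modulo $2$, and identifies transvections with reflections. So we may evaluate $\kappa$ on roots. Put $R_\kappa=\{\alpha>0:\kappa(\alpha)=1\}$.

**Theorem 8.1.** *Let $W$ be simply-laced.*

1. *The map $\widehat P$ is injective.*
2. *For each even $\kappa$, either $\theta_\kappa$ vanishes on the whole family, or $|R_\kappa|=\nu$ and*
$$\theta_\kappa(\tau)^8\doteq(\det\Pi)^4\prod_{\alpha\in R_\kappa}\alpha^2 .$$
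3. *Let $K$ be the set of even $\kappa$ of the second kind. Then $n=2\nu|K|/\ell h$ is a positive integer, and*
$$\Delta^{n}\doteq(\det\Pi)^{-4|K|}\prod_{\kappa\in K}\theta_\kappa(\tau)^8 .$$

*Proof.* 1. For $g=1$ this is Theorem 5.1 and [S19]. Let $g\ge2$ and $\widehat P(\tilde t)=\widehat P(\tilde t')$. Torelli's theorem gives an isomorphism $\psi:\overline C_t\to\overline C_{t'}$ with $\psi^*\zeta_j=\epsilon\zeta_j$ for all $j$ and a single sign $\epsilon$. In the hyperelliptic types $A,D$ we may take $\epsilon=1$.

The ratios $\zeta_j/\zeta_1$ include $x$, and in type $E$ also $y$. So $\psi$ preserves these functions, which gives $t=t'$ in type $E$. In types $A,D$ it also preserves $F_y=dx/\zeta$. This gives $t=t'$ in type $A$.

In type $D$ write $F=xy^2+t_*y-Q(x)$. The relation $F_y^2=t_*^2+4xQ(x)$ determines $Q$ and $t_*^2$. The map $\psi$ preserves the labelled points over $x=\infty$, since it preserves $x$ and $F_y$. The remaining point at infinity is $(x,F_y)=(0,-t_*)$. By Abel's theorem and the equality of the arc integrals, $\psi$ preserves this point too. Hence $t=t'$.

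So $\tilde t'=\gamma\tilde t$, where $\gamma$ fixes the classes $[\zeta_j]$, their conjugates and the radical. These span $L_{\mathbb C}$, so $\gamma=1$.

2. By the theta transformation formula [I], $\Phi_\kappa=\theta_\kappa^8/(\det\Pi)^4$ is independent of the symplectic basis. The fundamental group of the complement of the reflection hyperplanes in $V$ is normally generated by the squares of the standard generators. So it acts trivially modulo $2$. Hence $\Phi_\kappa$ is a single-valued holomorphic function on this complement, homogeneous of degree $2\nu$.

Near a generic point of the hyperplane $\alpha=0$, take $a_1$ to be the vanishing cycle. Its class modulo $2$ is $\alpha$. By the degeneration formulas for a non-separating node [F, Chapter III]:

- $\Pi$ extends holomorphically and invertibly;
- $e^{2\pi i\tau_{11}}$ is a unit times $\alpha^2$;
- the other entries of $\tau$ extend holomorphically, and the block with indices at least $2$ tends to the Riemann matrix of the normalization.

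The theta series then shows that $\Phi_\kappa$ is bounded, and that it is $O(\alpha^2)$ if $\kappa(a_1)=1$. Thus $\Phi_\kappa$ is a polynomial of degree $2\nu$ divisible by $\prod_{R_\kappa}\alpha^2$. It remains to show that $|R_\kappa|\ge\nu$.

On the root lattice, $\kappa(\lambda)\equiv\frac12(\lambda,\lambda)+\chi(\lambda)$ for a homomorphism $\chi$ to $\mathbb F_2$. So $R_\kappa$ is the positive part of the subsystem $\{\alpha:\chi(\alpha)=0\}$. Table 2 lists these subsystems, according to the classification of inner involutions [BdS].

| type | possible subsystems | $\nu$ |
|---|---|---|
| $A_\ell$ | $A_{p-1}A_{\ell-p}$ | $\lfloor\ell^2/4\rfloor$ |
| $D_\ell$ | $D_pD_{\ell-p},\ A_{\ell-1}$ | $2\lfloor(\ell-1)^2/4\rfloor$ |
| $E_6$ | $E_6,\ D_5,\ A_5A_1$ | $16$ |
| $E_7$ | $E_7,\ E_6,\ D_6A_1,\ A_7$ | $28$ |
| $E_8$ | $E_8,\ E_7A_1,\ D_8$ | $56$ |

*Table 2: Kernels of characters modulo 2.*

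In each row, the least number of positive roots equals $\nu$. This proves 2.

3. The even theta constants have no common zero [I], so $K\neq\emptyset$. The set $K$ is $W$-stable, and $W$ is transitive on the roots. Hence every positive root lies in the same number $n$ of the sets $R_\kappa$ with $\kappa\in K$. There are $\ell h/2$ positive roots, which gives the value of $n$. Multiply the formulas in 2. ∎

For $g=1$ we have $|K|=3$ and $n=1$, and we recover (6.1). For $A_4,A_5,D_5,D_6$ we have $|K|=10$ and $n=4$. In these four types $\Delta\,(\det\Pi)^{10}$ is, up to a constant, Igusa's cusp form $\prod\theta_\kappa^2$. This form has an infinite product expansion [GN].

## 9. Discriminant conjecture

We use Conjecture 6 of [S04] as it is recalled in [S19, §11]. It attaches to $W$ an integer $k=k(W)$ and a character $\vartheta_W$, which sends each standard generator to $e^{\pi i/k}$. It asks whether $\lambda_W=\Delta^{1/2k}$ is an automorphic form with character $\vartheta_W$, and whether it has an infinite product expression. As in [S19], we leave aside the compatibility of the product with Conjecture 4 of [S04]. The following answer does not depend on the value assigned to $k(W)$.

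**Theorem 9.1.** *Let $W$ be an irreducible Weyl group of rank at least two.*

1. *The period map is injective if and only if $W$ has type $A_2,B_2,G_2,A_3,B_3$ or $D_4$.*
2. *A root $\Delta^{1/2k}$, for some integer $k\ge1$, is a single-valued function of the periods if and only if $W$ has type $A_2,B_2,G_2,A_3$ or $D_4$.*
3. *In types $A_3,D_4$, the character $\vartheta_W$ exists on $\Gamma$ exactly when $k$ divides $6$. For each such $k$,*
$$\lambda_W\doteq\Big(\omega_0^{-1}q^{1/12}\prod_{n\ge1}(1-q^n)^2\Big)^{6/k}$$
*is a cusp form of weight $6/k$ with character $\vartheta_W$.*

*Proof.* The rank two cases are in [S19]. Statement 1 follows from Theorems 5.1 and 7.1.

Consider $A_3$ and $D_4$. The displayed function is holomorphic on $\mathcal D$ and vanishes at the cusp. By (6.1), its $2k$-th power is a constant multiple of $\Delta$. A standard generator winds once around $D$, so it multiplies the function by $e^{\pi i/k}$.

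Conversely, for adjacent vertices we have $(T_{e_i}T_{e_j})^6=1$. Indeed this holds in $SL_2(\mathbb Z)$ on the plane spanned by $e_i,e_j$, and both transvections fix its orthogonal complement. So $\vartheta_W$ can exist only if $k$ divides $6$. This proves 3.

Consider $B_3$. By (6.2), $\Delta$ has a simple pole along the hyperplane $u=\omega_0/2$, since $\wp'$ has a simple zero there. A small loop around this hyperplane lies in $\mathcal D$. It multiplies $\Delta^{1/n}$ by $e^{-2\pi i/n}$. So no root with $n\ge2$ is single-valued on $\mathcal D$.

In all remaining types $g\ge2$. If a root of $\Delta$ were a function of the periods, then $|\Delta|$ would be constant on the fibres of $P$. This contradicts Theorem 7.1(3), and completes the proof of 2. ∎

Theorems 5.1, 6.1, 6.2, 7.1 and 9.1 together prove the Main Theorem.

## 10. Concluding remarks

The use of Hamilton's equations and the definition of the Eisenstein series come from [S19], where the types $A_3$ and $D_4$ are announced as unpublished work. The uniformization of a quartic by Weierstrass functions is classical [WW]. Periods of this kind are studied for Frobenius manifolds by Dubrovin [D]. Lekili and Polishchuk [LP] identified the deformation spaces of $A_3$ and $D_4$ with moduli spaces of pointed genus one curves with a differential. Our normal form for $D_4$ is theirs up to signs, and Theorem 5.1 is an analytic form of their identification.

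Kapovich [K] introduced the theorems of Moore and Ratner into the study of periods of abelian differentials. McMullen [M] and Calsamiglia, Deroin and Francaviglia [CDF] studied isoperiodic forms. They observed infinite discrete isoperiodic sets among forms with a single zero. What §7 adds is the application to the period maps of all Weyl groups, including their arc periods, and the resulting non-existence of the automorphic forms sought in [S04] and [S19].

Theorem 8.1 is a complement to the Main Theorem and has many classical antecedents. In the hyperelliptic types, its theta identities are those of Thomae and Lockhart [Lo]. In genus three, the discriminant formula goes back to Klein [Kl]. Theta constants of the curves of type $E$ were studied by Coble [Co] and, for $E_8$, by Çelik [Ç]. We include the theorem for its uniform statement and proof in terms of roots. For $g\ge3$ it gives a finite product of theta constants, and we make no claim about an infinite product in the enlarged periods.

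## References

[AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II, Birkhäuser, 1988.

[BdS] A. Borel, J. de Siebenthal, Les sous-groupes fermés de rang maximum des groupes de Lie clos, *Comment. Math. Helv.* 23 (1949), 200–221.

[Br] E. Brieskorn, Die Fundamentalgruppe des Raumes der regulären Orbits einer endlichen komplexen Spiegelungsgruppe, *Invent. Math.* 12 (1971), 57–61.

[CDF] G. Calsamiglia, B. Deroin, S. Francaviglia, A transfer principle: from periods to isoperiodic foliations, arXiv:1511.07635.

[Ç] T. Ö. Çelik, A Thomae-like formula: algebraic computations of theta constants, arXiv:1901.08459.

[Co] A. B. Coble, *Algebraic Geometry and Theta Functions*, Amer. Math. Soc., 1929.

[D] B. Dubrovin, On almost duality for Frobenius manifolds, *Amer. Math. Soc. Transl.* (2) 212 (2004), 75–132.

[F] J. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.

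[GN] V. Gritsenko, V. Nikulin, Siegel automorphic form corrections of some Lorentzian Kac–Moody Lie algebras, *Amer. J. Math.* 119 (1997), 181–224.

[I] J. Igusa, *Theta Functions*, Springer, 1972.

[J] W. A. M. Janssen, Skew-symmetric vanishing lattices and their monodromy groups, *Math. Ann.* 266 (1983), 115–133.

[K] M. Kapovich, Periods of abelian differentials and dynamics, *Contemp. Math.* 744 (2020), 297–315.

[Kl] F. Klein, Zur Theorie der Abel'schen Functionen, *Math. Ann.* 36 (1890), 1–83.

[LP] Y. Lekili, A. Polishchuk, A modular compactification of $\mathcal M_{1,n}$ from $A_\infty$-structures, arXiv:1408.0611.

[Lo] P. Lockhart, On the discriminant of a hyperelliptic curve, *Trans. Amer. Math. Soc.* 342 (1994), 729–752.

[M] C. T. McMullen, Moduli spaces of isoperiodic forms on Riemann surfaces, *Duke Math. J.* 163 (2014), 2271–2323.

[R] M. Ratner, Raghunathan's topological conjecture and distributions of unipotent flows, *Duke Math. J.* 63 (1991), 235–280.

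[S04] K. Saito, Uniformization of the orbifold of a finite reflection group, in *Frobenius Manifolds*, Aspects Math. E36, Vieweg, 2004, 265–320.

[S19] K. Saito, A view on elliptic integrals from primitive forms (Period integrals of type $A_2$, $B_2$ and $G_2$), arXiv:1909.02715.

[Sl] P. Slodowy, *Simple Singularities and Simple Algebraic Groups*, Lecture Notes in Math. 815, Springer, 1980.

[WW] E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge Univ. Press, 1927, Chapters XX–XXI.

[Z] R. J. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
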